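\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Moduli of K-stable Calabi--Yau fibrations]{A short construction of the moduli spaces of K-stable Calabi--Yau fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
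Hashizume and Hattori proved that uniformly adiabatically K-stable klt-trivial fibrations over curves form a separated Deligne--Mumford stack of finite type. We give a short proof of their theorem, for the same stacks. It does not use the canonical bundle formula, the ACC for log canonical thresholds, or Birkar's boundedness theorems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli problem}
To construct a moduli space of polarized varieties from a Hilbert scheme, one needs three properties: the varieties are bounded, the conditions defining them are locally closed in families, and limits are unique. Viehweg \cite{V} carried this out for manifolds with semiample canonical divisor. For uniruled varieties, such as rational elliptic surfaces, limits need not be unique, and a stability condition has to be imposed.

\subsection{K-stability and K-moduli}
For Calabi--Yau fibrations over curves, a suitable condition is uniform adiabatic K-stability. Hattori \cite{Hat} characterized it by the log canonical thresholds of the fibers, and Hashizume--Hattori \cite{HH} used this characterization to construct the moduli space. Their proof of boundedness rests on the canonical bundle formula \cite{Am,B3}, the ACC theorems \cite{HMX}, Birkar's theorems on linear systems and on polarized varieties \cite{B1,B2}, and Fujino's semipositivity theorem \cite{F2}.

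Later work has widened the range of these results. Jiang \cite{J} constructed moduli of klt good minimal models of any Kodaira dimension. Jiang--Jiao--Zhu \cite{JJZ} and H.~Zhu \cite{Z} studied boundedness over bases of higher dimension. These papers rely on the same kind of machinery, and \cite{Z} takes the curve case from \cite{HH} as an input. Our purpose is to show that the moduli theorem of \cite{HH} can be proved without that machinery.

\subsection{Adiabatic K-stability and moduli}
Let $\Bbbk$ be an algebraically closed field of characteristic zero. Fix $d\in\Z_{>0}$, $v\in\Q_{>0}$, and $u\in\Q\setminus\{0\}$, and put $e:=u/|u|$.

A \emph{fibration of type $(d,v,u)$}, written $f\colon(X,A)\to C$, consists of a $d$-dimensional projective klt variety $X$, a contraction $f$ onto a smooth projective curve, and an $f$-ample line bundle $A$, subject to two conditions:
\begin{itemize}
\item $K_X$ is $\Q$-linearly equivalent to the pullback of a $\Q$-divisor of degree $u$;
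\item $F\cdot A^{d-1}=v$, where $F$ is a fiber of $f$.
\end{itemize}
Let $\mathfrak{Z}_{d,v,u}$ be the class of those that are uniformly adiabatically K-stable (Definition \ref{defn-stable}). For $w\in\Q_{>0}$, let $\mathfrak{Z}_{d,v,u,w}$ be the subclass in which $A$ is ample and $A^d\le w$.

Fix $r\in\Z_{>0}$. Over a locally Noetherian $\Bbbk$-scheme $S$, we consider the $S$-morphisms $f\colon(\cX,\sA)\to\cC$ with the following properties.
\begin{enumerate}[(i)]
\item The structure morphism $\pi\colon\cX\to S$ is a flat projective morphism of schemes.
\item $\sA$ is a section of the Picard scheme $\Pic_{\cX/S}$.
\item $\omega_{\cX/S}^{[r]}$ exists as a line bundle. We put $\sL:=\omega_{\cX/S}^{[er]}$.
\item For all $l\ge1$, the sheaf $\pi_*\sL^{l}$ is locally free and generates $H^0(\cX_s,\sL_s^l)$ at every $s\in S$.
\item $f$ is the ample model of $\sL$ over $S$, and its geometric fibers lie in $\mathfrak{Z}_{d,v,u}$.
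\end{enumerate}
These are the objects of a groupoid $\sM_{d,v,u,r}(S)$. Its arrows are the $S$-isomorphisms $\alpha\colon\cX\to\cX'$ such that $\alpha^*\sA'=\sA\otimes f^*\mathscr{B}$ for some $\mathscr{B}\in\Pic_{\cC/S}(S)$.

\begin{thm}[{\cite[Theorem 1.3]{HH}}]\label{thm-main}
If $u<0$, then $\sM_{d,v,u,r}$ is a separated Deligne--Mumford stack of finite type over $\Bbbk$. It has a coarse moduli space, which is a separated algebraic space of finite type.
\end{thm}

There are two ingredients. For the first, let $\sM_{d,v,u,w,r}(S)$ consist of the objects whose geometric fibers lie in $\mathfrak{Z}_{d,v,u,w}$, with only the arrows satisfying $\alpha^*\sA'=\sA$.

\begin{thm}[{\cite[Theorems 1.4 and 5.1]{HH}}]\label{thm-polarized}
For either sign of $u$ and every $w\in\Q_{>0}$, the conclusions of Theorem \ref{thm-main} hold for $\sM_{d,v,u,w,r}$.
\end{thm}

The second ingredient does not involve stability.

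\begin{thm}[Boundedness]\label{thm-bound}
There are positive integers $w_0$ and $r_0$, depending only on $d$, $v$, and $u$, such that every fibration $f\colon(X,A)\to C$ of type $(d,v,u)$ satisfies the following.
\begin{enumerate}[\rm(1)]
\item If $A^d>w_0$, then $A$ is ample.
\item $er_0K_X$ is linearly equivalent to the pullback of a very ample divisor on $C$.
\end{enumerate}
\end{thm}

In \cite{HH}, the integer $r$ is chosen to have the property of $r_0$ in (2), so that every member of $\mathfrak{Z}_{d,v,u}$ occurs in the moduli problem. We prove Theorems \ref{thm-main} and \ref{thm-polarized} for every $r$. The paper \cite{HH} also contains a boundedness theorem for pairs polarized by Weil divisors, and results on special K-stability. The moduli theorems do not need these, and we do not reprove them.

\subsection{Structure of this paper and overview of proof}
In \S\ref{sec-pre}, we state the results that we quote. No result of \cite{HH} is used.

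In \S\ref{sec-bound}, we prove Theorem \ref{thm-bound}. This is the main simplification. Since $A$ is a line bundle, effective base point freeness already bounds the general fibers. Noetherian induction then bounds their indices and $\alpha$-invariants. We pass from the fibers to $X$ by two observations.
\begin{itemize}
\item Nadel vanishing shows that the threshold $\tau$ beyond which $A+tF$ is ample satisfies $m\tau\le(m-\epsilon)\tau+u+2$. This bounds $\tau$.
\item If a rational multiple $cf^*p$ of a fiber is an integral divisor, then its degree $cv$ is an integer. This bounds the Cartier index of $K_X$.
\end{itemize}
The idea of controlling $\tau$ by the $\alpha$-invariant of the general fiber is from \cite[Proposition 3.4]{HH}. Bounding a threshold in terms of itself is Viehweg's device; see \cite{V,PS}.

In \S\ref{sec-tools}, we treat openness, separatedness, and condition (iv). For openness, we take the total space $\cC$ of the base curves as the parameter space. Stability then becomes a klt condition, and no discriminant divisor has to be followed in families. For separatedness, we keep the choice of boundary made in \cite[Theorem 4.6]{HH} after \cite{BX}, and finish with an argument of Matsusaka--Mumford type \cite{MM}. For (iv), generic flatness replaces the invariance of plurigenera.

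In \S\ref{sec-moduli}, we present the stack as a quotient in the usual way, using one projective embedding. Theorem \ref{thm-main} then follows by normalizing $A^d$, as in \cite{HH}.

\section{Preliminaries}\label{sec-pre}

\subsection*{Notation and Convention}
Schemes are locally Noetherian over $\Bbbk$. A \emph{contraction} is a projective morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$. We follow \cite{KM} for singularities of pairs, and we write line bundles on varieties additively when convenient. A \emph{family} is a flat projective morphism whose geometric fibers are normal varieties. We assume $v\in\Z$, since otherwise there is no fibration of type $(d,v,u)$. For such a fibration, $eK_X\equiv|u|F$ is nef and
\begin{equation}\label{eq-vol}
(A+tF)^d=A^d+dvt.
\end{equation}

Let $S$ be of finite type over $\Bbbk$. A condition on morphisms $T\to S$ is \emph{representable} if there are finitely many disjoint locally closed subschemes $S_i\subset S$ such that the condition holds exactly when $T\to S$ factors through $\bigsqcup S_i$.

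\subsection{Birational geometry}
We use the following standard theorems.

\begin{thm}\label{thm-standard}
\leavevmode
\begin{enumerate}[\rm(1)]
\item {\rm(Nadel vanishing, \cite[Theorem 9.4.17]{Laz}.)} Let $X$ be a projective klt variety and $D\ge0$ a $\Q$-Cartier $\Q$-divisor. The multiplier ideal $\mathcal{J}(X,D)$ is trivial wherever $(X,D)$ is klt. If $N$ is Cartier and $N-K_X-D$ is ample, then $H^i(X,\mathcal{J}(X,D)\otimes\cO_X(N))=0$ for $i>0$.
\item {\rm(Torsion-freeness, \cite{K1}, \cite[Theorem 6.3]{F1}.)} Let $\rho\colon Y\to Z$ be a projective surjective morphism of smooth varieties. Let $N$ be a line bundle that is $\Q$-linearly equivalent to a divisor with snc support and coefficients in $[0,1)$. Then every $R^i\rho_*\cO_Y(K_Y+N)$ is torsion free.
\item {\rm(Inversion of adjunction, \cite[Theorem 5.50]{KM}.)} Let $(X,\Delta)$ be a pair with $\Delta\geq0$, and let $X_0\not\subset\operatorname{Supp}\Delta$ be a normal Cartier divisor. If $(X_0,\Delta|_{X_0})$ is klt, then $(X,\Delta+X_0)$ is plt near $X_0$.
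\item {\rm(Openness of klt, cf.~\cite[Corollary 4.10]{K4}.)} Let $\cX\to S$ be a family over a scheme of finite type such that $\omega^{[r]}_{\cX/S}$ exists as a line bundle. Let $\Gamma$ be a relative effective Cartier divisor and $c\in\Q_{\ge0}$. Then the set of $s\in S$ for which $(\cX_{\bar s},c\Gamma_{\bar s})$ is klt is open.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-embed}
There is a positive integer $m$, depending only on $d$, with the following property. Let $Y$ be a projective klt variety of dimension $n\le d$, and let $M$ be a line bundle such that $M$ and $M-K_Y$ are ample. Then $mM$ is very ample and has no higher cohomology. If $M^n$ is bounded, then only finitely many Hilbert polynomials of $(Y,mM)$ occur.
\end{lem}

\begin{proof}
Effective base point freeness \cite[Theorem 1.1]{K2} gives $m_0=m_0(d)$ such that $m_0M$ is free. By vanishing, $H^i(Y,kM)=0$ for $i,k>0$. Castelnuovo--Mumford regularity shows that $mM$ is very ample for $m=(d+2)m_0$ \cite[Example 1.8.22]{Laz}. Cutting by general members of $|kmM|$ gives
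\[
0\le\chi(Y,kmM)=h^0(Y,kmM)\le(km)^nM^n+n\qquad(k\geq1).
\]
The values at $k=1,\dots,n+1$ determine the Hilbert polynomial.
\end{proof}

We fix this $m$ for the rest of the paper.

\subsection{Picard schemes and stacks}\label{subsec-pic}
Let $\cX\to S$ be a family. The \'etale sheafification of $T\mapsto\Pic(\cX_T)/\Pic(T)$ is represented by a separated $S$-scheme $\Pic_{\cX/S}$. If $S$ is Noetherian and $\cO(1)$ is relatively very ample, the classes with a given Hilbert polynomial form an open and closed subscheme of finite type over $S$ \cite[Theorems 9.4.8 and 9.6.20]{Kl}.

An Artin stack of finite type over $\Bbbk$ with finite diagonal is a separated Deligne--Mumford stack, because the characteristic is zero \cite[Theorem 8.3.3 and Remark 8.3.4]{Ols}. It has a separated coarse moduli space of finite type \cite{KeM}.

\subsection{Hulls and ample models}\label{subsec-hull}
Let $\pi\colon\cX\to S$ be a family. Condition (iii) means that $\omega_{\cX/S}^{\otimes r}$ extends from the smooth locus of $\pi$ to a line bundle on $\cX$. The extension is unique and commutes with base change. If $S$ is of finite type, then (iii) for $\cX_T\to T$ is a representable condition on $T\to S$. Indeed, the existence of a flat hull commuting with base change is representable (\cite[Corollary 24]{K3}, \cite[Theorem 9.40]{K5}), and its invertibility is open.

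By cohomology and base change, (iv) says that every $\pi_*\sL^l$ is locally free and commutes with arbitrary base change. If this holds and $\sL$ is relatively semiample, then the \emph{ample model}
\[
f\colon\cX\longrightarrow\cC:=\mathbf{Proj}_S\bigoplus_{l\ge0}\pi_*\sL^l
\]
commutes with base change, and $\cC$ is flat and proper over $S$. Each $f_{\bar s}$ is a contraction onto a normal variety. Since $\cX\to S$ determines $f$, we often write an object simply as $(\cX,\sA)$.

\subsection{K-stability}
We use the definition adopted in \cite[\S2.5]{HH}. See \cite{Hat} for its relation to test configurations.

\begin{defn}\label{defn-stable}
A fibration of type $(d,v,u)$ is \emph{uniformly adiabatically K-stable} if $u>0$, or if $u<0$, $C\cong\PP^1$, and the coefficient $1-\operatorname{lct}(X;f^*p)$ of the discriminant is less than $1+u/2$ at every closed point $p\in C$.
\end{defn}

Since $X$ is klt, the last requirement is equivalent to the following:
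\begin{equation}\label{eq-stable}
\bigl(X,\tfrac{|u|}{2}f^*p\bigr)\text{ is klt for every closed point }p\in C.
\end{equation}

\section{Boundedness}\label{sec-bound}

The constants in this section do not depend on the algebraically closed ground field of characteristic zero. Indeed, any given variety with finitely many divisors is defined over an algebraically closed subfield that embeds in $\mathbb{C}$. So it is enough to argue over $\mathbb{C}$.

We begin with the general fibers. Part (1) of the next lemma is a form of the cyclic covering argument for deforming pluricanonical forms (cf.~\cite{Lev}). Part (2) is a standard estimate (cf.~\cite[Theorem 9.14]{BHJ}, \cite[Proposition 5.3]{BL}).

\begin{lem}\label{lem-fiber}
There are $b\in\Z_{>0}$ and $\epsilon\in\Q\cap(0,1)$, depending only on $d$ and $v$, with the following property. Let $F$ be a projective klt variety of dimension $d-1$ with $K_F\sim_\Q0$, and let $A$ be an ample line bundle on $F$ with $A^{d-1}=v$. Then
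\begin{enumerate}[\rm(1)]
\item $bK_F\sim0$, and
\item $(F,\epsilon D)$ is klt for every effective $\Q$-divisor $D\sim_\Q A$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $d\ge2$. By Lemma \ref{lem-embed}, the varieties $F$, embedded by $|mA|$, form a set $\Sigma$ of closed points in a finite union of Hilbert schemes. Let $T$ be an irreducible component of the closure of $\Sigma$, with universal family $\mathcal{F}\to T$. By Noetherian induction, it suffices to find constants that work for the points of $\Sigma$ in some non-empty open subset of $T$. Hence we may replace $T$ by any variety \'etale over it, and $\Sigma$ by its preimage.

Resolve the geometric generic fiber and spread out. We may then assume that $T$ is smooth, and that there are a morphism $\mu\colon\cY\to\mathcal{F}$, with $\cY$ smooth and projective over $T$, and a relative snc divisor $E=\sum E_i$ on $\cY$, such that each $\mu_t\colon Y_t\to F_t$ is a resolution whose exceptional prime divisors are the $E_{i,t}$.

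(1) Pick a point $0\in\Sigma$ and an integer $b>0$ with $bK_{F_0}\sim0$. Since $F_0$ is klt, we have $bK_{Y_0}\sim\sum a_iE_{i,0}$ with integers $a_i>-b$. Put
\[
B:=\sum\bigl(b\lceil a_i/b\rceil-a_i\bigr)E_i,\qquad N_0:=\sum\lceil a_i/b\rceil E_{i,0}-K_{Y_0}.
\]
The coefficients of $B$ lie in $[0,b)$, we have $bN_0\sim B_0$, and $K_{Y_0}+N_0$ is effective.

After replacing $T$ by an \'etale neighborhood of $0$, we can extend $N_0$ to a line bundle $N$ on $\cY$ with $bN\sim B$. To see this, work over the strict henselization at $0$ and consider the Kummer sequence
\[
H^1(\cY,\boldsymbol{\mu}_b)\longrightarrow\Pic(\cY)\overset{b}{\longrightarrow}\Pic(\cY)\longrightarrow H^2(\cY,\boldsymbol{\mu}_b).
\]
By proper base change \cite[VI, Corollary 2.7]{Mi}, the outer groups restrict isomorphically to $Y_0$. The isomorphism on $H^2$ shows that $B$ has a $b$-th root. The isomorphism on $H^1$ lets us correct this root by a $b$-torsion line bundle so that it restricts to $N_0$.

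Over any smooth curve mapping to $T$, all higher direct images of $K_{\cY/T}+N$ are locally free by Theorem \ref{thm-standard}(2). Therefore $h^0(Y_t,K_{Y_t}+N_t)$ is independent of $t$, and so it is positive. Thus $bK_{Y_t}+B_t\sim b(K_{Y_t}+N_t)$ has a non-zero section. As $B_t$ is exceptional, $|bK_{F_t}|\ne\emptyset$. For $t\in\Sigma$ we have $K_{F_t}\sim_\Q0$, and hence $bK_{F_t}\sim0$.

(2) Let $t\in\Sigma$ and write $K_{Y_t}+\Theta=\mu_t^*K_{F_t}$. By (1) and the klt property, $\Theta\le(1-\frac1b)E_t$. Fix a relatively very ample line bundle $H$ on $\cY$. Since $mA=\cO_{F_t}(1)$, the positive integer $\lambda:=\mu_t^*A\cdot H_t^{d-2}$ is independent of $t$. The multiplicity of $\mu_t^*D$ at any point is at most its degree $\lambda$. Hence $(Y_t,\frac1\lambda\mu_t^*D)$ is lc \cite[Proposition 9.5.13]{Laz}. The pair $(Y_t,E_t)$ is also lc, and so is the convex combination
\[
\Bigl(Y_t,\ \bigl(1-\tfrac1b\bigr)E_t+\tfrac1{b\lambda}\mu_t^*D\Bigr).
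\]
It follows that $(F_t,\frac1{b\lambda}D)$ is lc. Since $F_t$ is klt, we can take $\epsilon=\frac1{2b\lambda}$.
\end{proof}

The next two propositions carry these bounds over to the total space.

\begin{prop}\label{prop-ample}
Let $f\colon(X,A)\to C$ be a fibration of type $(d,v,u)$ with $A^d>0$. Then $A+tF$ is ample for every rational number $t>(u+2)/\epsilon$.
\end{prop}

\begin{proof}
For $l\gg0$, the higher direct images of $lA$ under $f$ vanish. Hence $H^i(X,lA)=0$ for $i\ge2$, and $h^0(X,lA)\ge\chi(X,lA)>0$. Choose an effective $\Q$-divisor $D\sim_\Q A$ and put $\mathcal{J}:=\mathcal{J}(X,\epsilon D)$.

For a general fiber $F$, the pair $(F,\epsilon D|_F)$ is klt by Lemma \ref{lem-fiber}, and $mA|_F$ is free by Lemma \ref{lem-embed}. By inversion of adjunction and generic base change, there is a non-empty open set $U\subset C$ over which $\mathcal{J}$ is trivial and $mA$ is relatively generated.

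Since $A$ is $f$-ample and \eqref{eq-vol} holds,
\[
\tau:=\inf\{t\in\Q\mid A+tF\text{ is ample}\}
\]
is a real number. Let $G$ be a divisor on $C$ of degree $k:=\lfloor(m-\epsilon)\tau+u\rfloor+2$, and set
\[
N:=mA+f^*G,\qquad\mathcal{V}:=f_*(\mathcal{J}\otimes\cO_X(N)).
\]
For every $p\in C$, the divisor
\[
N-f^*p-K_X-\epsilon D\equiv(m-\epsilon)A+(k-1-u)F
\]
is ample, because $k-1-u>(m-\epsilon)\tau$. Nadel vanishing and the Leray spectral sequence give $H^1(C,\mathcal{V}(-p))=0$. Thus the vector bundle $\mathcal{V}$ is globally generated, and $|N|$ has no base point over $U$.

A curve in $X$ either meets $f^{-1}(U)$ or lies in a fiber, where $N$ is ample. Therefore $N\equiv mA+kF$ is nef. For $t>k/m$, the class $A+tF$ is a positive combination of $N$ and an ample class $A+t'F$ with $t'\gg0$, so it is ample. This shows
\[
m\tau\le k\le(m-\epsilon)\tau+u+2,
\]
that is, $\tau\le(u+2)/\epsilon$.
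\end{proof}

\begin{prop}\label{prop-index}
For every fibration of type $(d,v,u)$, there is a Cartier divisor $G$ on $C$ such that $bvK_X\sim f^*G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-fiber}, $bK_X$ is trivial on the geometric generic fiber, and hence on the generic fiber by flat base change. So $bK_X\sim V$ for a vertical Weil divisor $V$. By assumption, $q(V-f^*G')=\operatorname{div}\varphi$ for some $\Q$-divisor $G'$, integer $q>0$, and rational function $\varphi$. This function is regular on the generic fiber, so it comes from $C$. Hence $V=\sum_pc_pf^*p$ with $c_p\in\Q$.

Each $c_pf^*p$ has integer coefficients and $A$ is Cartier, so
\[
c_pv=(c_pf^*p)\cdot A^{d-1}\in\Z.
\]
We can take $G=\sum_p(c_pv)\,p$.
\end{proof}

\begin{lem}\label{lem-hilb}
Fix $j\in\Z_{>0}$ and $w\in\Q_{>0}$. Consider the fibrations of type $(d,v,u)$ such that $jK_X$ is Cartier, $A$ is ample, and $A^d\le w$. Then $m(A+ejK_X)$ is very ample and has no higher cohomology, and its Hilbert polynomial lies in a finite set.
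\end{lem}

\begin{proof}
Put $M:=A+ejK_X$. Since $eK_X$ is nef, both $M$ and $M-K_X=A+(j-e)eK_X$ are ample. By \eqref{eq-vol}, $M^d\le w+dvj|u|$. Apply Lemma \ref{lem-embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
(1) Choose a positive integer $t_0>(u+2)/\epsilon$ and put $w_0:=dvt_0$. If $A^d>w_0$, then $(A-t_0F)^d>0$. Proposition \ref{prop-ample}, applied to $A-t_0F$, shows that $A$ is ample.

(2) After twisting $A$ by a multiple of a fiber, we may assume $w_0<A^d\le w_0+dv$. Then $A$ is ample. By Proposition \ref{prop-index} and Lemma \ref{lem-hilb} with $j=bv$, the varieties $X$ occur in finitely many Hilbert schemes. Hence the genus of $C$, which is at most $h^1(X,\cO_X)$, is bounded by an integer $g_0=g_0(d,v,u)$. With $G$ as in Proposition \ref{prop-index}, the divisor $eG$ has positive degree, so $(2g_0+1)eG$ is very ample. We can take $r_0=(2g_0+1)bv$.
\end{proof}

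\section{Tools for construction of the moduli spaces}\label{sec-tools}

\subsection{Openness}

\begin{prop}\label{prop-open}
Let $\cX\to S$ be a family of relative dimension $d$ over a scheme of finite type, and let $\sA\in\Pic_{\cX/S}(S)$. Suppose that {\rm(iii)} and {\rm(iv)} hold and that $\sL$ is relatively semiample, with ample model $f\colon\cX\to\cC$. Then the set of $s\in S$ with $f_{\bar s}\in\mathfrak{Z}_{d,v,u,w}$ is open.
\end{prop}

\begin{proof}
The conditions that $\cX_{\bar s}$ be klt and $\sA_{\bar s}$ be ample are open. By (iv), the function $l\mapsto h^0(\cX_s,\sL_s^l)$ is locally constant in $s$. It determines whether $\cC_{\bar s}$ is a curve and, if so, the degree of the $\Q$-divisor that pulls back to $K_{\cX_{\bar s}}$. When this degree is $u$, the condition $F\cdot\sA_{\bar s}^{d-1}=v$ reads $\sL_{\bar s}\cdot\sA_{\bar s}^{d-1}=r|u|v$. This intersection number and $\sA_{\bar s}^d$ are locally constant.

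So we may assume that every $f_{\bar s}$ is of type $(d,v,u)$, with $\sA_{\bar s}$ ample and $\sA_{\bar s}^d\le w$. If $u>0$, we are done. Let $u<0$. The morphism $\cC\to S$ is smooth and proper, so the genus is locally constant and we may assume that it is zero.

Consider the family $\cX\times_S\cC\to\cC$ and the graph $\Gamma\subset\cX\times_S\cC$ of $f$. The graph is the pullback of the diagonal of $\cC\times_S\cC$, and its fiber over a closed point $p\in\cC_{\bar s}$ is $f_{\bar s}^*p$. Thus it is a relative effective Cartier divisor over $\cC$. By Theorem \ref{thm-standard}(4), the points of $\cC$ at which the geometric fiber of $(\cX\times_S\cC,\frac{|u|}{2}\Gamma)$ is not klt form a closed set. Its image in $S$ is closed, and by \eqref{eq-stable} this image is exactly the locus where stability fails.
\end{proof}

\subsection{Separatedness}

\begin{prop}\label{prop-sep}
Let $Z$ be a smooth curve over $\Bbbk$ with a closed point $0$. Let $(\cX,\sA)$ and $(\cX',\sA')$ be objects of $\sM_{d,v,u,w,r}(Z)$. Then every isomorphism $\alpha$ between them over $Z^\circ:=Z\setminus\{0\}$ extends over $Z$.
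\end{prop}

\begin{proof}
An extension is unique, so the assertion is \'etale local at $0$. We may assume that $Z$ is affine, that a function $t$ generates the ideal of $0$, and that $\sA$ and $\sA'$ are line bundles with $\alpha^*\sA'\cong\sA$ over $Z^\circ$. If $u<0$, we may also assume that both ample models are $\PP^1_Z$. The varieties $\cX$ and $\cX'$ are normal, with $\Q$-Cartier canonical divisors. We identify their function fields by $\alpha$.

\smallskip
\noindent\emph{Step 1.} We choose boundaries $\Delta$ and $\Delta'$ that agree over $Z^\circ$.

If $u>0$, let $\Delta=\Delta'=0$. If $u<0$, then $\alpha$ induces an isomorphism of the generic fibers of the ample models, given by a matrix in $GL(2,\Bbbk(Z))$. By the theory of elementary divisors over $\cO_{Z,0}$, this matrix becomes diagonal after we shrink $Z$ and change coordinates on the two copies of $\PP^1_Z$. It then preserves the two disjoint coordinate sections $P_1$ and $P_2$. Put
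\[
\Delta:=\tfrac{|u|}{2}f^*(P_1+P_2),\qquad\Delta':=\tfrac{|u|}{2}f'^*(P_1+P_2).
\]
Then $K_\cX+\Delta\sim_{\Q,Z}0$, and $(\cX_0,\Delta_0)$ is klt by \eqref{eq-stable}.

In both cases, $K_\cX+\Delta$ is semiample, and $(\cX,\Delta+\cX_0)$ is plt near $\cX_0$ by inversion of adjunction. The same holds for $\cX'$.

\smallskip
\noindent\emph{Step 2.} We show that $\cX_0$ and $\cX_0'$ define the same valuation.

For sufficiently divisible $n>0$, consider
\[
W:=H^0(\cX,n(K_\cX+\Delta+\cX_0)),\qquad W':=H^0(\cX',n(K_{\cX'}+\Delta'+\cX'_0)).
\]
These are non-zero spaces of rational $n$-canonical forms. Suppose that the valuations differ. Then $\cX_0'$ is an exceptional divisor over $\cX$ with center in $\cX_0$. So its log discrepancy $a$ with respect to $(\cX,\Delta+\cX_0)$ is positive. Every non-zero $\sigma\in W$ satisfies
\[
\ord_{\cX_0'}(\sigma)+n\ge na>0.
\]
The two pairs agree over $Z^\circ$ and $\operatorname{div}_{\cX'}t=\cX_0'$, so $\sigma/t\in W'$. Thus $W\subset tW'$, and $W'\subset tW$ by symmetry. This gives $W\subset t^{2k}W$ for all $k$, which is impossible because $W\ne0$.

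\smallskip
\noindent\emph{Step 3.} By Step 2, the map $\cX\dashrightarrow\cX'$ is an isomorphism in codimension one. The strict transform of $\sA'$ differs from $\sA$ by a multiple of the principal prime divisor $\cX_0$. Hence $\alpha$ identifies the graded $\cO(Z)$-algebras $\bigoplus_lH^0(\cX,\sA^l)$ and $\bigoplus_lH^0(\cX',\sA'^l)$. Taking $\operatorname{Proj}$ gives the extension.
\end{proof}

\subsection{Base change for pluricanonical sheaves}
The next lemma is proved in the same way as the existence of flattening stratifications (cf.~\cite[Lecture 8]{Mu}).

\begin{lem}\label{lem-basechange}
Let $\pi\colon\cX\to S$ be a family over a scheme of finite type, and let $\sL$ be any line bundle on $\cX$. The following condition on $T\to S$ is representable: $\sL_T$ satisfies {\rm(iv)} and $\sL_T^{r_0}$ is relatively generated.
\end{lem}

\begin{proof}
By \cite[7.7.6 and 7.7.9]{EGA}, there are coherent sheaves $\mathcal{Q}_l$ on $S$, compatible with base change, such that $\pi_*(\sL^l\otimes\pi^*\mathcal{G})=\mathcal{H}om(\mathcal{Q}_l,\mathcal{G})$ functorially in the quasi-coherent sheaf $\mathcal{G}$. Thus $\pi_{T*}\sL_T^l$ is locally free of rank $n$ and commutes with base change if and only if $(\mathcal{Q}_l)_T$ is locally free of rank $n$. The Fitting ideals of $\mathcal{Q}_l$ define a locally closed subscheme $S_{l,n}\subset S$ representing this condition.

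Over each $S_{r_0,n}$, relative generation of $\sL^{r_0}$ is an open condition on the fibers. So we may assume that $\sL^{r_0}$ is relatively generated. Then $\bigoplus_{l\ge0}R^i\pi_*\sL^l$ is a finite module over $\operatorname{Sym}\pi_*\sL^{r_0}$ \cite[3.3.1]{EGA}, and the same holds after restricting the family to any subvariety of $S$. By generic flatness, each subvariety has a dense open subset over which all the sheaves $R^i\pi_*\sL^l$ are locally free at once. There the function $h_s\colon l\mapsto h^0(\cX_s,\sL_s^l)$ is independent of $s$. By Noetherian induction, only finitely many functions $h_s$ occur on $S$.

Choose $l_0$ so that these functions are distinguished by their values at $l\le l_0$. For each such function $h$, the schemes
\[
S_{1,h(1)}\cap\dots\cap S_{j,h(j)}\qquad(j\ge l_0)
\]
all have the underlying set $\{s\mid h_s=h\}$. They form a descending chain of closed subschemes of the first one, so they stabilize to a scheme $S_h$. The condition is represented by $\bigsqcup_hS_h$.
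\end{proof}

\section{Construction of Moduli}\label{sec-moduli}

\begin{proof}[Proof of Theorem \ref{thm-polarized}]
For an object $(\cX,\sA)$ over $S$, put
\[
\mathscr{H}:=(\sA\otimes\sL)^m\in\Pic_{\cX/S}(S).
\]
By Lemma \ref{lem-hilb} with $j=r$, this class is very ample without higher cohomology on each geometric fiber. Its Hilbert polynomial is locally constant on $S$ and has finitely many possible values. It is therefore enough to treat the part $\sM_P\subset\sM_{d,v,u,w,r}$ on which this polynomial is a fixed $P$. Put $n:=P(1)$.

\smallskip
\noindent\emph{Step 1.} We construct a parameter scheme.

Let $H$ be the open subscheme of $\operatorname{Hilb}^P(\PP^{n-1})$ parametrizing the normal varieties $X$ such that $\cO_X(1)$ has no higher cohomology and $H^0(\PP^{n-1},\cO(1))\to H^0(X,\cO_X(1))$ is bijective. Let $\mathcal{U}\to H$ be the universal family. The classes $\mathscr{R}$ with $\mathscr{R}^m=\cO(1)$ form a closed subscheme $H'\subset\Pic_{\mathcal{U}/H}$. They all have Hilbert polynomial $P(t+\frac1m)$, so $H'$ is separated and of finite type by \S\ref{subsec-pic}.

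On the universal family over $H'$, we impose three representable conditions in turn:
\begin{itemize}
\item condition (iii), by \S\ref{subsec-hull};
\item condition (iv), together with relative generation of $\sL^{r_0}$, by Lemma \ref{lem-basechange};
\item that the geometric fibers, polarized by $\sA:=\mathscr{R}\otimes\sL^{-1}$, lie in $\mathfrak{Z}_{d,v,u,w}$, by Proposition \ref{prop-open}.
\end{itemize}
Relative generation of $\sL^{r_0}$ holds for every object of $\sM_P$, by Theorem \ref{thm-bound}(2) and (iv). We thus obtain a separated scheme $N$ of finite type with the following functor of points. An element of $N(S)$ is an object $(\cX,\sA)$ of $\sM_P(S)$ together with an embedding $\cX\subset\PP^{n-1}_S$ by the complete linear system of $\mathscr{H}$, up to isomorphism. The group $PGL(n)$ acts on $N$ by changing the embedding.

\smallskip
\noindent\emph{Step 2.} We show that $\sM_P\cong[N/PGL(n)]$.

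Let $(\cX,\sA)\in\sM_P(S)$. \'Etale locally on $S$, the class $\mathscr{H}$ is a line bundle, and $\pi_*\mathscr{H}$ is locally free of rank $n$ and commutes with base change. The embeddings in Step 1 then correspond to the isomorphisms $\PP(\pi_*\mathscr{H})\cong\PP^{n-1}_S$. So they form a $PGL(n)$-torsor over $S$ with an equivariant map to $N$.

Conversely, let $T\to S$ be a $PGL(n)$-torsor with an equivariant map to $N$. It has sections \'etale locally. The invariant closed subscheme $\mathcal{U}_T\subset\PP_T^{n-1}$ descends to a closed subscheme $\cX$ of the Brauer--Severi scheme associated with $T$. That scheme is projective over $S$, by its anticanonical bundle, so $\cX\to S$ is flat and projective. The class $\sA$ descends because $\Pic_{\cX/S}$ is an \'etale sheaf. Conditions (iii)--(v) hold because they hold \'etale locally. The two constructions are mutually inverse, on objects and on arrows. In particular, $\sM_P$ is an Artin stack of finite type.

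\smallskip
\noindent\emph{Step 3.} We show that the diagonal is finite.

Its pullback to $N\times N$ is the morphism
\[
PGL(n)\times N\longrightarrow N\times N,\qquad(g,x)\longmapsto(gx,x).
\]
This morphism is affine, because $PGL(n)$ is affine and $N$ is separated. For schemes of finite type over $\Bbbk$, the valuative criterion of properness can be tested on smooth pointed curves. Hence the morphism is proper by Step 2 and Proposition \ref{prop-sep}. It is therefore finite, and the theorem follows from \S\ref{subsec-pic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sM'$ be the open and closed substack of $\sM_{d,v,u,w_0+dv,r}$ on which $A^d>w_0$. By Theorem \ref{thm-polarized}, it suffices to show that the natural faithful functor $\sM'\to\sM_{d,v,u,r}$ is an equivalence.

Let $f\colon(\cX,\sA)\to\cC$ be an object of $\sM_{d,v,u,r}(S)$. Since $u<0$, the morphism $\cC\to S$ is \'etale locally a trivial $\PP^1$-bundle. So the degree identifies $\Pic_{\cC/S}(S)$ with the group of locally constant functions $S\to\Z$. The function $s\mapsto\sA_{\bar s}^d$ is locally constant. By \eqref{eq-vol}, there is therefore exactly one $\mathscr{B}\in\Pic_{\cC/S}(S)$ such that
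\[
w_0<\bigl((\sA\otimes f^*\mathscr{B})_{\bar s}\bigr)^d\le w_0+dv\qquad\text{for all }s\in S.
\]
By Theorem \ref{thm-bound}(1), $(\cX,\sA\otimes f^*\mathscr{B})$ is an object of $\sM'(S)$. This proves essential surjectivity. If an arrow between two objects of $\sM'(S)$ satisfies $\alpha^*\sA'=\sA\otimes f^*\mathscr{B}$, then $\mathscr{B}$ is trivial by the uniqueness above. This proves fullness.
\end{proof}

\end{document}
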